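\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\thh}{\tilde h}
\newcommand{\tA}{\tilde A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Relative entropy, weak-strong uniqueness and global stability for the FENE dumbbell model}
\author{Claude}
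\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FENE dumbbell model without centre-of-mass diffusion, in two and three dimensions. Masmoudi constructed global weak solutions and local strong solutions for this model. We first prove that the two coincide as long as the strong solution exists. This holds for every spring constant, and the strong distribution function need not be positive, bounded or smooth in the configuration variable. We then consider a closed container driven by a small body force and a small tangential motion of the walls. We construct a stationary flow, in general non-homogeneous, and show that it attracts at an exponential rate all weak solutions with the same uniform polymer density that obey the strong energy inequality. Neither the initial free energy nor the coupling between polymers and solvent has to be small. Both results rest on a relative entropy which interpolates, along each particle path, between a weighted $L^2$ distance and the physical entropy.
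\end{abstract}

{\bf Keywords:} FENE dumbbell model; relative entropy; weak-strong uniqueness; non-equilibrium stationary states; global stability.

\section{Introduction}

The FENE dumbbell model is a micro-macro description of a dilute polymeric fluid. A polymer is represented by two beads joined by a finitely extensible spring. The distribution of the end-to-end vector solves a Fokker--Planck equation and acts on the solvent through an extra stress. No closed macroscopic equation for this stress is available; see \cite{LL12}.

Let $d\in\{2,3\}$, and let $\Om$ be a bounded Lipschitz domain in $\R^d$, the torus $\mathbb T^d$, or $\R^d$. Let $B$ be the unit ball of $\R^d$. The velocity $u(t,x)$, the pressure $\pi(t,x)$ and the distribution function $\psi(t,x,R)\ge0$, with $x\in\Om$ and $R\in B$, satisfy
\begin{align}
\partial_tu+u\cdot\nabla_xu-\nu\Delta_xu+\nabla_x\pi&=\dv_x\int_BR\otimes\nabla_R\cU\,\psi\,dR+f,\qquad \dv_xu=0,\label{NS}\\
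\partial_t\psi+u\cdot\nabla_x\psi&=\dv_R\big(-\nabla_xu\,R\,\psi+\nabla_R\psi+\psi\nabla_R\cU\big).\label{FP}
\end{align}
Here $(\nabla_xu)_{ij}=\partial_{x_j}u_i$, and the spring potential and the associated Maxwellian are
\[
\cU(R)=-k\log(1-|R|^2),\qquad M=e^{-\cU}\Big/\int_Be^{-\cU}\,dR .
\]
The constants $\nu>0$ and $k>0$ are arbitrary. The other physical constants have been removed by scaling time and length, so a small $\nu$ corresponds to a strong coupling.

The flux on the right-hand side of \eqref{FP} has zero normal component on $\partial B$. If $\Om$ has a boundary, we impose
\begin{equation}\label{BC}
u=a\quad\text{on }\partial\Om,
\end{equation}
where $a\in C^1_c(\R^d;\R^d)$ is divergence free and tangent to $\partial\Om$. Thus the walls may move, but they are impermeable. If $\Om$ has no boundary we put $a=0$.

Local strong solutions of \eqref{NS}--\eqref{FP} and of related systems were obtained by Renardy \cite{Ren91} and by Zhang and Zhang \cite{ZZ06}. Lin, Liu and Zhang \cite{LLZ07} studied global solutions near equilibrium. Masmoudi \cite{Mas08} proved local well-posedness for all $k>0$, with no regularity in $R$ required of the data; see \cite{LY} for Besov spaces. Global weak solutions were constructed by Lions and Masmoudi \cite{LM07} for the corotational model, and by Barrett and S\"uli \cite{BS11} when a diffusion in $x$ is added to \eqref{FP}. For the system above they are due to Masmoudi \cite{Mas13}.

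These solutions are the analogue of Leray's, but to our knowledge it has not been shown that they agree with the strong solution for smooth data. Uniqueness results of this kind are known for some polymer models with a diffusion in $x$: the compressible Oldroyd--B model \cite{LZ18}, the Peterlin model \cite{BLL22} and the Hookean dumbbell model \cite{DS}.

A second question concerns driven flows. Jourdain, Le Bris, Leli\`evre and Otto \cite{JLLO} used the relative entropy to prove exponential convergence of regular solutions to equilibrium. For non-zero boundary data they obtained exponential convergence when the stationary flow is \emph{homogeneous}, that is, its velocity gradient is a constant matrix, and a smallness condition holds. See also \cite{ACM} and \cite[Section 3.2.4]{LL12}. Most flows in closed containers, such as the flow between rotating cylinders, are not homogeneous. As far as we know, their global stability has remained open.

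The two questions share a difficulty. Differentiating $\int\psi\log(\psi/\tilde\psi)$ produces the derivatives of $\log(\tilde\psi/M)$ in $x$ and $R$, and one needs to bound them pointwise. The strong solutions of \cite{Mas08} carry no such bounds, and $\tilde\psi$ may even vanish. The weighted $L^2$ distance between $\psi$ and $\tilde\psi$ avoids logarithms, but the free energy of a weak solution does not control it.

We combine the two quantities separately on each particle path of the weak solution. On almost every path the $L^2$ distance is finite, and its logarithm is controlled by the viscous dissipation. Where the distance is small, it controls the difference of the stresses. Where it is large, we switch to the entropy of the weak solution, whose evolution cancels the work of the stress. If the switch is slow enough, the error it creates is absorbed by a small multiple of the logarithm. Supplementing an entropy with a separate $L^2$ estimate of the polymer variable is a device used in \cite{LZ18}. Renormalizing by a function of a norm in $R$, pointwise in $x$, occurs in the compactness proof of \cite{Mas13}.

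\section{Main results}

We first fix the notion of solution and recall the existence theory. We then state the weak-strong uniqueness theorem, followed by the results on driven flows.

\subsection{Finite free energy weak solutions}

We work with $h=\psi/M$ and write $\av\phi=\int_B\phi M\,dR$. The symbol $\|\cdot\|$ without a subscript always denotes the norm of $L^2_M=L^2(B,M\,dR)$. The space $H^1_M$ consists of the $g\in L^2_M$ with $\nabla_Rg\in L^2_M$. We set
\[
H(h)=\Big\langle h\log\frac h{\av h}\Big\rangle,\qquad I(h)=4\|\nabla_R\sqrt h\|^2,\qquad \tau(h)_{ij}=\av{R_j\partial_{R_i}h}.
\]
By an integration by parts, the stress in \eqref{NS} equals $\tau(h)+\av h\,\mathrm{Id}$. We absorb the last term in the pressure.

Let $L^2_\sigma$ and $V$ be the closures of the divergence-free fields of class $C_c^\infty(\Om)$ in $L^2$ and in $H^1$. The data are assumed to satisfy
\[
u_0-a\in L^2_\sigma,\quad h_0\ge0,\quad \av{h_0}\in L^\infty(\Om),\quad H(h_0)\in L^1(\Om),\quad f\in L^2_{\rm loc}([0,\infty);V').
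\]

\begin{definition}\label{def}
A pair $(u,h)$ is a weak solution on $[0,T]$ if the following hold.
\begin{itemize}
\item $u-a\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;V)$ and $h\ge0$. Moreover $\av h$ is bounded, $H(h)\in L^\infty(0,T;L^1(\Om))$ and $I(h)\in L^1((0,T)\times\Om)$.
\item Equation \eqref{NS} holds against divergence-free test functions, and $u(0)=u_0$.
\item For each $\phi\in C^1(\overline B)$, the equation
\begin{equation}\label{weakFP}
\partial_t\av{h\phi}+\dv_x(u\av{h\phi})=\av{(h\,\nabla_xu\,R-\nabla_Rh)\cdot\nabla_R\phi}
\end{equation}
holds with initial value $\av{h_0\phi}$, against test functions in $C_c^\infty([0,T)\times\overline\Om)$.
\item With $v=u-a$, the free energy inequality
\begin{multline}\label{free}
\Big[\int_\Om\tfrac12|v|^2+H(h)\,dx\Big]_s^t+\int_s^t\!\!\int_\Om\nu\nabla_xu:\nabla_xv+I(h)\\
\le\int_s^t(f,v)+\int_s^t\!\!\int_\Om\tau(h):\nabla_xa-(u\cdot\nabla_xa)\cdot v
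\end{multline}
holds for $s=0$ and a.e.\ $t$.
\end{itemize}
The solution is \emph{global} if this is true for all $T$. It satisfies the \emph{strong energy inequality} if \eqref{free} also holds for a.e.\ $s>0$ and a.e.\ $t>s$.
\end{definition}

When $a=0$, Hardy's inequality shows that it suffices to require \eqref{weakFP} for test functions vanishing near $\partial\Om$. We recall the results of \cite{Mas13} and \cite{Mas08}.

\begin{theorem}[Masmoudi]\label{thm-M}
Let $a=0$ and $f=0$.
\begin{itemize}
\item[(i)] Put $\Lambda_0=\av{h_0\log^2(h_0/\av{h_0})}$. If $\Lambda_0/(1+\sqrt{\Lambda_0})\in L^1(\Om)$, there is a global weak solution.
\item[(ii)] Let $\Om=\R^d$ and let $m>1+d/2$ be an integer. Assume $u_0\in H^m$, $\av{h_0}=1$ and $h_0-1\in H^m(\Om;L^2_M)$. Then there is a maximal time $T_*\in(0,\infty]$ and a unique strong solution $(\tu,\thh)$ with
\[
(\tu,\thh-1)\in C\big([0,T_*);H^m\times H^m(\Om;L^2_M)\big)\cap L^2_{\rm loc}\big([0,T_*);H^{m+1}\times H^m(\Om;H^1_M)\big).
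\]
If $(u_0,h_0-1)$ is small in these norms, then $T_*=\infty$.
\end{itemize}
\end{theorem}

\subsection{Weak-strong uniqueness}

We measure the distance between two solutions by
\begin{equation}\label{E}
\cE(t)=\int_\Om|u-\tu|^2+\log\big(1+\|h-\thh\|^2\big)\,dx .
\end{equation}
Since $\av h$ and $\av\thh$ are bounded, $\cE$ controls $\|\psi-\tilde\psi\|^2_{L^2(\Om;L^1(B))}$.

\begin{theorem}\label{thm-ws}
Let $(u,h)$ and $(\tu,\thh)$ be weak solutions on $[0,T]$ with the same $a$ and $f$. Assume that
\begin{equation}\label{reg}
\nabla_x\tu\in L^2(0,T;L^\infty(\Om)),\quad \thh_0\in L^\infty(\Om;L^2_M),\quad \nabla_x\thh\in L^r(0,T;L^p(\Om;L^2_M)),
\end{equation}
where $d<p\le\infty$ and $2/r+d/p=2$. Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{stab}
\cE(t)+\int_0^t\!\!\int_\Om|\nabla_x(u-\tu)|^2+|\tau(h)-\tau(\thh)|^2\le C\,\cE(0).
\end{equation}
The constant depends only on $\Om,T,\nu,k,p$, on $\|\av{h_0}\|_{L^\infty}$ and on the norms in \eqref{reg}. In particular, the two solutions coincide if their initial data do.
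\end{theorem}

\begin{corollary}\label{cor}
For the data of Theorem \ref{thm-M}(ii), every weak solution, and in particular the one in Theorem \ref{thm-M}(i), equals the strong solution on $[0,T_*)$. For small such data the global weak solution is unique.
\end{corollary}

\begin{remark}
Condition \eqref{reg} involves no derivative in $R$ and no pointwise bound on $\thh$. The polymer density $\av\thh$ may vanish on open sets. Nothing beyond Definition \ref{def} is required of $(u,h)$. In particular, we do not use the $\log^2$ estimate of \cite{Mas13}.
\end{remark}

\subsection{Global stability of driven flows}

Every sufficiently slow flow in a bounded domain, stationary or not, is globally attracting.

\begin{theorem}\label{thm-gs}
Let $\Om$ be a bounded Lipschitz domain and $d<p\le\infty$. There are $\delta,c,C>0$, depending only on $\Om,\nu,k,p$, with the following property. Let $(u,h)$ and $(\tu,\thh)$ be global weak solutions with the same $a$ and $f$ and with $\av{h_0}=\av{\thh_0}=1$. Assume that $(u,h)$ satisfies the strong energy inequality and that
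\begin{equation}\label{small}
\sup_{t\ge0}\Big(\|\nabla_x\tu\|_{L^\infty(\Om)}+\|\thh-1\|_{L^\infty(\Om;L^2_M)}+\|\nabla_x\thh\|_{L^p(\Om;L^2_M)}\Big)\le\delta .
\end{equation}
Then for a.e.\ $s>0$ we have $\cE(s)<\infty$ and, for a.e.\ $t>s$,
\begin{equation}\label{decay}
\cE(t)+\int_t^\infty\!\!\int_\Om|\nabla_x(u-\tu)|^2+|\tau(h)-\tau(\thh)|^2\le Ce^{-c(t-s)}\cE(s).
\end{equation}
If $\cE(0)<\infty$, one may take $s=0$.
\end{theorem}

For small stationary driving, a solution satisfying \eqref{small} always exists.

\begin{theorem}\label{thm-st}
Let $\Om$ be a bounded $C^2$ domain and $d<p<\infty$. There is $\delta_0=\delta_0(\Om,\nu,k,p)>0$ with the following property. If $f$ is independent of time and $\|a\|_{W^{2,p}(\Om)}+\|f\|_{L^p(\Om)}\le\delta_0$, there is a stationary weak solution $(\tu,\thh)$ with $\av\thh=1$ and
\begin{equation}\label{stest}
\|\tu\|_{W^{2,p}(\Om)}+\|\thh-1\|_{W^{1,p}(\Om;L^2_M)}\le C\big(\|a\|_{W^{2,p}(\Om)}+\|f\|_{L^p(\Om)}\big).
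\end{equation}
It is the only stationary weak solution with unit polymer density. Every global weak solution with $\av{h_0}=1$ that satisfies the strong energy inequality converges to it as in \eqref{decay}.
\end{theorem}

\begin{remark}
The viscosity is arbitrary, and $(u,h)$ is not assumed to be small or regular. For $d=2$ the strong energy inequality is automatic, by Remark \ref{rem-2d}. We do not treat inflow boundaries, which are allowed for the homogeneous flows of \cite{JLLO}. Nor do we construct time-dependent weak solutions for $(a,f)\neq0$; the theorems apply to every solution in the sense of Definition \ref{def}.
\end{remark}

Section \ref{sec-pre} collects the tools, and Section \ref{sec-rel} derives the inequalities from which the relative entropies are built. Theorems \ref{thm-ws}, \ref{thm-gs} and \ref{thm-st} are proved in Sections \ref{sec-ws}, \ref{sec-gs} and \ref{sec-st}. The positive constants $c$ and $C$ may change at each occurrence.

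\section{Preliminaries}\label{sec-pre}

We begin with inequalities in the variable $R$. Estimates of the type \eqref{tau1}--\eqref{tau2} go back to \cite{Mas08,Mas13}.

\begin{lemma}\label{lem-R}
The space $C^\infty(\overline B)$ is dense in $H^1_M$. For $g\in H^1_M$, $h\ge0$ and $0<\e\le1$,
\begin{gather}
|\tau(g)|\le\|\nabla_Rg\|,\qquad|\tau(h)|^2\le\av hI(h),\label{tau1}\\
|\tau(g)|\le C\big(\e^{1/2}\|\nabla_Rg\|+\e^{-1}\|g\|\big),\label{tau2}\\
2k\|g\|^2\le\|\nabla_Rg\|^2\quad\text{if }\av g=0,\label{poinc}\\
H(h)\le1+\av h\log^+\|h\|^2,\qquad H(h)\le\|h-1\|^2\quad\text{if }\av h=1.\label{jensen}
\end{gather}
Put $n=d+k$. For each $\Theta>0$ there are $N_*\ge1$ and $c>0$ such that
\begin{equation}\label{nash}
\|\nabla_Rg\|^2\ge c\|g\|^{2+2/n}\quad\text{if }\av{|g|}\le\Theta\text{ and }\|g\|^2\ge N_* .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{tau1} follow from the Cauchy--Schwarz inequality. For \eqref{tau2}, take a cut-off $\zeta$ equal to $1$ for $|R|\le1-\e$ and to $0$ for $|R|\ge1-\e/2$. Use $\|1-\zeta\|\le C\e^{1/2}$, and integrate by parts in the term containing $\zeta$, noting that $|\nabla_R(\zeta RM)|\le CM/\e$. Since $\nabla^2_R\cU\ge2k$, \eqref{poinc} is the Brascamp--Lieb inequality \cite{BL76}. Jensen's inequality gives $H(h)\le\av h\log(\|h\|^2/\av h^2)$, which implies \eqref{jensen}.

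Let $\omega$ be a smooth probability density supported in $B$. For $\e\le1/4$ set
\[
J_\e g(R)=\int g\big((1-2\e)R+\e z\big)\,\omega(z)\,dz .
\]
The points $R_s=(1-2s\e)R+s\e z$, $0\le s\le1$, satisfy $1-|R_s|\ge(1-|R|)/2$. Hence $M(R)\le CM(R_s)$. It follows that $J_\e$ is uniformly bounded on $L^2_M$ and that $\|g-J_\e g\|\le C\e\|\nabla_Rg\|$. As $\nabla_RJ_\e g=(1-2\e)J_\e\nabla_Rg$, the smooth functions $J_\e g$ converge to $g$ in $H^1_M$.

Finally, $1-|R_1|\ge\e$, so $M(R_1)\ge c\e^k$ and $|J_\e g|\le C\e^{-n}\av{|g|}$. Therefore
\[
\|g\|\le C\e\|\nabla_Rg\|+C\e^{-n}\Theta .
\]
For large $\|g\|$ we may choose $\e$ so that the last term is $\|g\|/2$. This gives \eqref{nash}.
\end{proof}

We next recall the chain rule for the entropy relative to a log-concave measure. It is contained in \cite{AGS}: combine Theorems 8.3.1, 9.4.10 and 10.4.9, Corollary 2.4.10, and the chain rule of Section 10.1.2.

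\begin{lemma}\label{lem-chain}
Let $\mu_t$, $0\le t\le T$, be a weakly continuous curve of nonnegative measures on $\overline B$ solving $\partial_t\mu+\dv_R(b\mu)=0$ in $\R^d$. Suppose that $\mu_t=h(t)M\,dR$ for $t=0$ and for a.e.\ $t$, that $H(h(0))<\infty$, and that $\int_0^T\av{h|b|^2}+I(h)\,dt<\infty$. Then $\mu_t$ has a density for all $t$, and $H(h(t))$ is absolutely continuous with derivative $\av{b\cdot\nabla_Rh}$.
\end{lemma}

Given a matrix function $A\in L^2(0,T)$, consider the linear problem
\begin{equation}\label{lin}
\av{h(t)\phi}=\av{h_0\phi}+\int_0^t\av{(hAR-\nabla_Rh)\cdot\nabla_R\phi}\,dt',\qquad\phi\in C^1(\overline B).
\end{equation}

\begin{lemma}\label{lem-lin}
Let $h_0\ge0$, $\av{h_0}\le\bar\rho$ and $H(h_0)<\infty$. Then \eqref{lin} has exactly one solution $h\ge0$ with $\int_0^TI(h)\,dt<\infty$. Its entropy is absolutely continuous, and
\begin{equation}\label{Hid}
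H(h)'+I(h)=A:\tau(h).
\end{equation}
For each $s\in(0,T)$ we have $h\in C([s,T];L^2_M)\cap L^2(s,T;H^1_M)$, and
\begin{gather}
(\|h\|^2)'+\|\nabla_Rh\|^2\le|A|^2\|h\|^2,\label{L2}\\
\|h(t)\|^2\le C(\bar\rho)(1+t^{-n})\exp\int_0^t|A|^2\,dt'.\label{smooth}
\end{gather}
If $h_0\in L^2_M$, one may take $s=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-chain} with $b=AR-\nabla_Rh/h$ gives \eqref{Hid} for any solution in the stated class.

For uniqueness we use a convexity argument of Gigli \cite{Gig}. The average of two solutions is a solution in the same class. By \eqref{Hid},
\[
H(h(t))+\int_0^tI(h)\,dt'=H(h_0)+\int_0^tA:\tau(h)\,dt'
\]
for all three. The right-hand side is affine in $h$, while $I$ is convex and $H$ is strictly convex on functions of a given mass. So the two solutions agree.

If $h_0\in L^2_M$, the Galerkin method gives a solution in $C([0,T];L^2_M)\cap L^2(0,T;H^1_M)$. Testing with $h$ gives \eqref{L2}, and testing with its negative part gives $h\ge0$. Testing with $\log(h+\e)$ and letting $\e\to0$ gives
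\begin{equation}\label{fisher}
\int_0^TI(h)\,dt\le2H(h_0)+\bar\rho\int_0^T|A|^2\,dt .
\end{equation}
By \eqref{L2}, the function $q(t)=\|h(t)\|^2\exp(-\int_0^t|A|^2)$ is nonincreasing. By \eqref{nash}, it satisfies $q'\le-cq^{1+1/n}$ while $q\ge N_*$. This proves \eqref{smooth}.

For general $h_0$, the solutions $h_j$ with data $\min(h_0,j)$ increase with $j$ and satisfy \eqref{smooth} and \eqref{fisher} uniformly. Thus $\sqrt{h_j}$ converges strongly in $L^2(0,T;L^2_M)$ and weakly in $L^2(0,T;H^1_M)$. We may pass to the limit in \eqref{lin} and \eqref{smooth}. By uniqueness, the limit agrees on $[s,T]$ with the Galerkin solution issued from $h(s)$.
\end{proof}

Finally, let $u$ be the velocity of a weak solution, extended by $a$ outside $\Om$. It is divergence free and belongs to $L^2(0,T;H^1)$. By \cite{DL89} it has a measure-preserving flow $X(t,y)$: for a.e.\ $y$, the path $X(\cdot,y)$ is absolutely continuous, starts at $y$, and solves $\partial_tX=u(t,X)$.

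\begin{lemma}\label{lem-flow}
The flow leaves $\Om$ invariant up to null sets. Let $m$ be bounded and $\sigma\in L^1_{\rm loc}([0,T]\times\overline\Om)$. If $\partial_tm+\dv_x(um)=\sigma$ with initial value $m_0$, in the sense of \eqref{weakFP}, then
\[
m(t,X(t,y))=m_0(y)+\int_0^t\sigma(t',X(t',y))\,dt'\quad\text{for a.e.\ }(t,y).
\]
\end{lemma}

\begin{proof}
Extend $m$ and $\sigma$ by zero and mollify them in $x$. By the commutator lemma \cite[Lemma II.1]{DL89}, $\partial_tm_\e+u\cdot\nabla_xm_\e\to\sigma$ in $L^1_{\rm loc}$. Integrate along the paths that stay in a fixed ball and let $\e\to0$, using that $X$ preserves measure. This proves the formula. Taking $m=1_\Om$ and $\sigma=0$ proves the invariance.
\end{proof}

\section{Relative entropy}\label{sec-rel}

Throughout this section $(u,h)$ and $(\tu,\thh)$ are as in Theorem \ref{thm-ws}, and $X$ is the flow of the \emph{weak} velocity $u$. We set
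\[
w=u-\tu,\quad g=h-\thh,\quad A=\nabla_xu,\quad \tA=\nabla_x\tu,\quad W=\nabla_xw,\quad\bar\rho=\|\av{h_0}\|_{L^\infty}.
\]

\subsection{The velocity}

Apply Lemma \ref{lem-flow} to \eqref{weakFP}, with $\phi$ in a countable dense subset of $C^1(\overline B)$. For a.e.\ $y$, the function $h(t,X(t,y),\cdot)$ then solves \eqref{lin} with the matrix $A(t,X(t,y))$ and the datum $h_0(y)$. By Fubini's theorem it lies in the class of Lemma \ref{lem-lin}. Integrating \eqref{Hid} in $y$ gives
\begin{equation}\label{Hglobal}
\Big[\int_\Om H(h)\,dx\Big]_s^t+\int_s^t\!\!\int_\Om I(h)=\int_s^t\!\!\int_\Om\nabla_xu:\tau(h)
\end{equation}
for $s=0$ or a.e.\ $s$, and a.e.\ $t>s$. Note that $\tau(h)\in L^2((0,T)\times\Om)$ by \eqref{tau1}.

\begin{remark}\label{rem-2d}
By \eqref{Hglobal}, inequality \eqref{free} is equivalent to Leray's energy inequality for the Navier--Stokes equations with the force $f+\dv_x\tau(h)\in L^2(0,T;V')$. For $d=2$ it is therefore always an equality.
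\end{remark}

\begin{proposition}\label{prop-w}
If \eqref{free} holds from time $s$, with $s=0$ or $s$ outside a null set, then for a.e.\ $t>s$,
\begin{equation}\label{relw}
\Big[\frac12\int_\Om|w|^2dx\Big]_s^t+\nu\int_s^t\!\!\int_\Om|W|^2\le-\int_s^t\!\!\int_\Om(w\cdot\nabla_x\tu)\cdot w+W:\tau(g).
\end{equation}
\end{proposition}

\begin{proof}
This is Serrin's argument \cite{Ser}. Put $v=u-a$ and $\tilde v=\tu-a$, and let $(\cdot,\cdot)$ be the $L^2(\Om)$ pairing. Subtracting \eqref{Hglobal} from \eqref{free} gives
\[
\big[\tfrac12(v,v)\big]_s^t\le\int_s^t(f,v)-(\nu\nabla_xu+\tau(h),\nabla_xv)-(u\cdot\nabla_xa,v).
\]
By \eqref{reg}, $\tu\in L^2(0,T;L^\infty)$. Hence $\partial_t\tilde v\in L^2(0,T;V')$, and $\tilde v$ satisfies the same relation with equality. Since $u\cdot\nabla_xu\in L^2(0,T;L^1)$, a mollification in time allows us to test the equation of $v$ with $\tilde v$, and that of $\tilde v$ with $v$. This gives a formula for $[(v,\tilde v)]_s^t$. Combine the three relations. The convective terms add up to
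\[
(\tu\cdot\nabla_x\tu,w)-(u\cdot\nabla_xa,v)+(u\cdot\nabla_xu,\tilde v)=-(w\cdot\nabla_x\tu,w),
\]
and \eqref{relw} follows.
\end{proof}

\subsection{Inequalities along particle paths}

Applying \eqref{L2} to $\thh$ along the flow of $\tu$, we find a constant $K_0$, depending only on the norms in \eqref{reg}, such that
\begin{equation}\label{K0}
\|\thh\|\le K_0\ \text{a.e.},\qquad\|\nabla_R\thh\|\in L^2_{\rm loc}([0,T]\times\overline\Om).
\end{equation}
Introduce the following functions of $(t,x)$:
\begin{gather*}
N=\|g\|^2,\quad D=\|\nabla_Rg\|^2,\quad\ell=\log(1+N),\quad z=|w|\,\|\nabla_x\thh\|,\\
\tilde N=\|\thh-1\|^2,\quad\tilde D=\|\nabla_R\thh\|^2,\quad\hat H=H(h)+\frac4\nu\tilde N .
\end{gather*}
With $\theta=d/p<1$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{z}
\|z\|_{L^2(\Om)}\le C\|\nabla_x\thh\|_{L^p(\Om;L^2_M)}\|w\|_{L^2}^{1-\theta}\|w\|_{H^1}^\theta .
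\end{equation}
Since $1/r+\theta/2=1$, we have $z\in L^1(0,T;L^2(\Om))$. By \eqref{jensen} and \eqref{K0}, there is $K_2=K_2(\bar\rho,K_0,\nu)$ such that
\begin{equation}\label{K2}
0\le\hat H\le K_2\log(e+N).
\end{equation}
From now on, a prime denotes the time derivative of a quantity evaluated at $(t,X(t,y))$.

\begin{proposition}\label{prop-path}
Put $K_1=4+2K_0^2$ and $S=w\cdot\nabla_x\thh$. For a.e.\ $y$, the functions $N$ and $\hat H$ are absolutely continuous along the path on $[s,T]$ for each $s>0$. If $N(0,y)<\infty$, this holds on $[0,T]$. Moreover,
\begin{gather}
\tfrac12N'+D=\av{gAR\cdot\nabla_Rg}+\av{\thh WR\cdot\nabla_Rg}-\av{Sg},\label{Nid}\\
\frac{N'+D}{1+N}\le K_1|W|^2+4|\tA|^2\ell+2z\sqrt\ell,\label{log}\\
\hat H'-W:\tau(g)\le-\frac12I(h)-\frac2\nu\tilde D+\frac\nu8|W|^2+C|\tA|^2+Cz\sqrt{\tilde N},\label{hat}
\end{gather}
where $C$ depends only on $\bar\rho,K_0,\nu$.
\end{proposition}

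\begin{proof}
Since $w(t)\in V$, the weak formulation for $\thh$ can be written as
\[
\partial_t\av{\thh\phi}+\dv_x(u\av{\thh\phi})=\av{(\thh\tA R-\nabla_R\thh)\cdot\nabla_R\phi}+\av{S\phi}.
\]
By Lemma \ref{lem-flow}, along a.e.\ path of $X$ the function $\thh$ solves \eqref{lin} with the matrix $\tA$ and the additional source $S$. By \eqref{K0} and $\|S\|\le z$, along a.e.\ path we have
\[
\thh\in L^\infty(0,T;L^2_M)\cap L^2(0,T;H^1_M),\qquad S\in L^1(0,T;L^2_M).
\]
The regularity of $h$ is given by Lemma \ref{lem-lin}. Thus the usual energy identities hold for $\thh$ and for $g$.

Since $hA-\thh\tA=gA+\thh W$, testing the equation for $g$ with $g$ gives \eqref{Nid}. Young's inequality and $|A|^2\le2|W|^2+2|\tA|^2$ then yield
\[
N'+D\le(4N+2K_0^2)|W|^2+4|\tA|^2N+2z\sqrt N .
\]
Divide by $1+N$ and use $N/(1+N)\le\ell$ to get \eqref{log}.

Testing the equation for $\thh$ with $\thh-1$ gives
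\begin{equation}\label{tN}
\tilde N'+\tilde D\le K_0^2|\tA|^2+2z\sqrt{\tilde N}.
\end{equation}
In the entropy identity \eqref{Hid}, the term $W:\tau(h)$ cancels:
\begin{align*}
H(h)'-W:\tau(g)&=-I(h)+\tA:\tau(h)+W:\tau(\thh)\\
&\le-\frac12I(h)+\frac{\bar\rho}2|\tA|^2+\frac\nu8|W|^2+\frac2\nu\tilde D,
\end{align*}
where we used \eqref{tau1}. Adding $4/\nu$ times \eqref{tN} gives \eqref{hat}.
\end{proof}

\section{Weak-strong uniqueness}\label{sec-ws}

This section proves Theorem \ref{thm-ws} and Corollary \ref{cor}. We may assume $\cE(0)<\infty$, so that Proposition \ref{prop-path} applies on $[0,T]$. Gronwall's lemma applied to \eqref{log} gives, along a.e.\ path,
\[
\sup_{[0,T]}\ell\le C\Big(\ell(0)+\int_0^T|W|^2dt+\Big(\int_0^Tz\,dt\Big)^2\Big).
\]
The right-hand side is integrable in $y$, by Minkowski's inequality. Hence $\cE\in L^\infty(0,T)$.

\subsection{Choice of the relative entropy}

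Put $\eta=\nu/(16K_1)$. The function $1/((1+N)\log(e+N))$ is not integrable at infinity. So there are $K>1$ and a nondecreasing $C^1$ function $\chi$, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[K,\infty)$, such that
\[
\frac{d\chi}{dN}\le\frac\eta{K_2(1+N)\log(e+N)} .
\]
Define
\[
\Phi=\eta\ell+\chi(N)\hat H .
\]
Since $\chi$ vanishes for $N\le1$, we have $\chi\le C\min(\ell,\sqrt\ell)$. By \eqref{K2} we also have $\eta\ell\le\Phi\le C\ell$. Along a path,
\begin{equation}\label{Phi1}
\Phi'-W:\tau(g)=\beta\,\frac{N'}{1+N}+\chi\,\big(\hat H'-W:\tau(g)\big)-(1-\chi)\,W:\tau(g),
\end{equation}
where
\[
\beta=\eta+(1+N)\frac{d\chi}{dN}\hat H\in[\eta,2\eta].
\]

We estimate the three terms in \eqref{Phi1}. By \eqref{log} and the choice of $\eta$,
\[
\beta\frac{N'}{1+N}\le-\frac{\eta D}{1+N}+\frac\nu8|W|^2+C|\tA|^2\ell+Cz\sqrt\ell .
\]
By \eqref{hat},
\[
\chi\big(\hat H'-W:\tau(g)\big)\le-\chi\Big(\frac12I(h)+\frac2\nu\tilde D\Big)+\frac\nu8|W|^2+C|\tA|^2\ell+Cz\sqrt\ell .
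\]
The third term vanishes unless $N\le K$, and then $N\le C\ell$. We apply \eqref{tau2}, with $\e$ small in terms of the constants $\nu$, $\eta$ and $K$ that are already fixed. This gives
\[
(1-\chi)|W:\tau(g)|\le\frac\nu8|W|^2+\frac2\nu1_{\{N\le K\}}|\tau(g)|^2\le\frac\nu8|W|^2+\frac{\eta D}{2(1+N)}+C\ell .
\]
Set
\begin{equation}\label{cD}
\cD=\frac{\eta D}{2(1+N)}+\chi\Big(\frac12I(h)+\frac2\nu\tilde D\Big).
\end{equation}
Summing the three estimates, we obtain
\begin{equation}\label{Phi2}
\Phi'+\cD\le W:\tau(g)+\frac{3\nu}8|W|^2+C(1+|\tA|^2)\ell+Cz\sqrt\ell .
\end{equation}
The dissipation $\cD$ controls the stress. Indeed, by \eqref{tau1},
\begin{equation}\label{stress}
|\tau(g)|^2\le(1-\chi)D+2\chi\big(\bar\rho I(h)+\tilde D\big)\le C\cD .
\end{equation}

\subsection{End of the proof}

Let $F=\int_\Om\frac12|w|^2+\Phi\,dx$, so that $c\,\cE\le F\le C\cE$. Integrate \eqref{Phi2} in $t$ and $y$, return to the variable $x$, and add \eqref{relw} with $s=0$. The terms $W:\tau(g)$ cancel, and
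\[
F(t)+\int_0^t\!\!\int_\Om\frac{5\nu}8|W|^2+\cD\le F(0)+C\int_0^t\Big((1+\|\tA\|^2_{L^\infty})F+\|z\|_{L^2}F^{1/2}\Big)dt'.
\]
By \eqref{z} and Young's inequality, with $r=2/(2-\theta)$,
\[
C\|z\|_{L^2}F^{1/2}\le\frac\nu8\|W\|_{L^2}^2+C\big(1+\|\nabla_x\thh\|^r_{L^p(\Om;L^2_M)}\big)F .
\]
The coefficients of $F$ are integrable in time by \eqref{reg}. Gronwall's lemma and \eqref{stress} give \eqref{stab}. This proves Theorem \ref{thm-ws}.

For Corollary \ref{cor}, let $T<T_*$. By Sobolev embedding, the strong solution satisfies \eqref{reg} with $p=\infty$ and $r=1$. By \eqref{jensen} and \eqref{fisher}, its entropy and its Fisher information $I(\thh)$ are integrable. It satisfies \eqref{free} with equality, so it is a weak solution and Theorem \ref{thm-ws} applies. The hypothesis of Theorem \ref{thm-M}(i) holds because $h_0\log^2h_0\le C(h_0-1)^2$. \qed

\section{Global stability}\label{sec-gs}

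This section proves Theorem \ref{thm-gs}. Let $\delta\le1$. Then \eqref{reg} holds on each finite interval, and
\[
\bar\rho=1,\qquad\av g=0,\qquad\av{|g|}\le2,\qquad\tilde N\le\delta^2,\qquad|\tA|\le\delta .
\]
We may take $K_0=2$. All constants below are independent of time, of $\delta$ and of the solutions. By \eqref{smooth}, along a.e.\ path we have $\ell(t)\le C+n\log(1+t^{-1})+\int_0^t|A|^2dt'$. As $\Om$ is bounded, $\cE$ is essentially bounded on compact subsets of $(0,\infty)$.

\subsection{Choice of the relative entropy}

The term $C\ell$ in \eqref{Phi2} is not small, so we need a different functional. For small $N$ we now use $N/2$, whose evolution cancels the work of the stress to leading order.

Put $\eta=\nu/(16K_1)$, $N_0=\min(1,\nu/16)$ and $K_3=4+4/\nu$. Since $1/N$ is not integrable at zero, there are $N_1\in(0,N_0)$ and a nondecreasing $C^1$ function $\chi$, with $\chi=0$ on $[0,N_1]$ and $\chi=1$ on $[N_0,\infty)$, such that
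\[
N\frac{d\chi}{dN}\le\frac\eta{4K_3}.
\]
Assume $\delta^2\le N_1$ and define
\[
\Phi=\eta\ell+(1-\chi(N))\frac N2+\chi(N)\hat H .
\]
Again $\chi\le C\min(\ell,\sqrt\ell)$ and $\eta\ell\le\Phi\le C\ell$. Along a path,
\begin{equation}\label{Phi3}
\Phi'-W:\tau(g)=\beta\frac{N'}{1+N}+(1-\chi)\Big(\frac{N'}2-W:\tau(g)\Big)+\chi\big(\hat H'-W:\tau(g)\big),
\end{equation}
where now
\[
\beta=\eta+(1+N)\frac{d\chi}{dN}\Big(\hat H-\frac N2\Big).
\]
For $N_1\le N\le N_0$, \eqref{jensen} gives $0\le\hat H\le2N+(2+4/\nu)\delta^2\le K_3N$. Therefore $\beta\in[\eta/2,3\eta/2]$, and \eqref{log} yields
\[
\beta\frac{N'}{1+N}\le-\frac{\eta D}{2(1+N)}+\frac\nu8|W|^2+C\delta^2\ell+Cz\sqrt\ell .
\]

For the second term in \eqref{Phi3} we may assume $N\le N_0$. Observe that
\[
\av{\thh WR\cdot\nabla_Rg}=W:\tau(g)+\av{(\thh-1)WR\cdot\nabla_Rg}.
\]
Using \eqref{Nid} and $\delta\le\sqrt{N_0}$, we find
\begin{align*}
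\frac{N'}2-W:\tau(g)&\le-D+\sqrt D\,\big((|W|+\delta)\sqrt N+\delta|W|\big)+z\sqrt N\\
&\le2N_0|W|^2+\frac{\delta^2}2N+z\sqrt N\le\frac\nu8|W|^2+C\delta^2\ell+Cz\sqrt\ell .
\end{align*}
The third term is estimated by \eqref{hat}. With $\cD$ defined by \eqref{cD} for the present $\chi$, we arrive at
\begin{equation}\label{Phi4}
\Phi'+\cD\le W:\tau(g)+\frac{3\nu}8|W|^2+C\delta^2\ell+Cz\sqrt\ell .
\end{equation}

\subsection{End of the proof}

The dissipation now controls $\ell$. For $N\le N_*$, \eqref{poinc} gives $D/(1+N)\ge cN$. For $N\ge N_*$, \eqref{nash} with $\Theta=2$ gives $D/(1+N)\ge cN^{1/n}$. Inequality \eqref{stress} also remains valid. Hence
\[
\cD\ge c\big(\ell+|\tau(g)|^2\big).
\]
By \eqref{z}, \eqref{small} and the Poincar\'e inequality in $\Om$,
\[
\int_\Om z\sqrt\ell+|(w\cdot\nabla_x\tu)\cdot w|\,dx\le C\delta\int_\Om|W|^2+\ell\,dx .
\]
Let $F=\int_\Om\frac12|w|^2+\Phi\,dx$. Integrate \eqref{Phi4}, add \eqref{relw}, and fix $\delta$ small enough to absorb the error terms. For a.e.\ $s>0$ and a.e.\ $t>s$ we obtain
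\begin{equation}\label{final}
F(t)+c\int_s^t\Big(F+\int_\Om|W|^2+|\tau(g)|^2\,dx\Big)dt'\le F(s).
\end{equation}
It follows that $dF/dt+cF\le0$ in the sense of distributions on $(0,\infty)$. So $e^{ct}F(t)$ agrees a.e.\ with a nonincreasing function. Since $F$ is comparable to $\cE$, this bounds the first term in \eqref{decay}. Using \eqref{final} between $t$ and a large time bounds the second.

If $\cE(0)<\infty$, then \eqref{final} also holds for $s=0$. Thus $F\le F(0)$ a.e., and we may let $s\to0$. \qed

\section{Stationary solutions}\label{sec-st}

This section proves Theorem \ref{thm-st}. Since $\nu$ is arbitrary, the linear part of the stress cannot be treated as a perturbation. Following an idea of Renardy for Maxwell fluids \cite{Ren85}, we invert it along the streamlines.

For small $\delta>0$, let
\[
\cK=\big\{(v,\pi):\ v-a\in V,\ \|v\|_{W^{2,p}(\Om)}\le\delta,\ \|\pi\|_{W^{1,p}(\Om)}\le\delta\big\}.
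\]
For $(v,\pi)\in\cK$, the field $v$ belongs to $C^1(\overline\Om)$, is divergence free and is tangent to $\partial\Om$. Its flow $X_v$ consists of volume-preserving $C^1$ diffeomorphisms of $\overline\Om$, with $|\nabla_xX_v(-s,\cdot)-\mathrm{Id}|\le e^{C\delta s}-1$ for $s\ge0$. Put $\Gamma_s\phi=\phi\circ X_v(-s,\cdot)$. These operators form a semigroup of isometries of $L^p$. For small $\delta$,
\begin{equation}\label{Gamma}
\|\Gamma_s\phi\|_{W^{1,p}}\le e^{ks/2}\|\phi\|_{W^{1,p}},\qquad\|\nabla_x\Gamma_s\phi-\Gamma_s\nabla_x\phi\|_{L^p}\le C\delta e^{ks/2}\|\nabla_x\phi\|_{L^p}.
\end{equation}
The same holds for functions with values in $L^2_M$.

\subsection{The stress of a stationary velocity}

Let $L$ be the self-adjoint operator on $L^2_M$ associated with the form $\av{\nabla_Rg\cdot\nabla_R\phi}$ on $H^1_M$, and let $P_s=e^{-sL}$. For a vector field $\xi\in L^2_M$, let $\nabla^*\xi$ be the functional $\phi\mapsto\av{\xi\cdot\nabla_R\phi}$. Then \eqref{lin} reads
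\[
\partial_th+Lh=\nabla^*(hAR).
\]
By \eqref{poinc} and the spectral theorem,
\[
\|P_s\nabla^*\xi\|\le s^{-1/2}e^{-ks}\|\xi\|,\qquad\|\nabla_RP_s\nabla^*\xi\|\le2s^{-1}e^{-ks}\|\xi\|.
\]
Using \eqref{tau2} with $\e=\min(1,s^{1/3})$, we get
\begin{equation}\label{Ps}
\|P_s\nabla^*\xi\|+|\tau(P_s\nabla^*\xi)|\le C(1+s^{-5/6})e^{-ks}\|\xi\| .
\end{equation}

Let $Y=W^{1,p}(\Om;L^2_M)$, which embeds in $C(\overline\Om;L^2_M)$. Consider the equation
\begin{equation}\label{gv}
g=\int_0^\infty P_s\nabla^*\Gamma_s\big((1+g)\nabla_xv\,R\big)\,ds .
\end{equation}
Multiplication by $\nabla_xv$ has norm at most $C\delta$ on $Y$. By \eqref{Gamma} and \eqref{Ps}, the right-hand side of \eqref{gv} is a contraction on $Y$ for small $\delta$. Its fixed point $g_v$ satisfies
\begin{equation}\label{gvest}
\|g_v\|_Y\le C\delta,\qquad\av{g_v}=0 .
\end{equation}

Along each streamline, $h_v=1+g_v$ is a bounded mild solution of the linear Fokker--Planck equation for all $t\in\R$. Hence it is also a variational solution. It is nonnegative for the following reason. Its difference from the nonnegative solution equal to $1$ at time $-t_0$ has zero mean. By the energy estimate and \eqref{poinc}, this difference decays exponentially when $\delta$ is small, and we let $t_0\to\infty$.

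Integrating \eqref{L2} and \eqref{fisher} over a unit time interval and over $\Om$ shows that $h_v\in L^2(\Om;H^1_M)$ and $I(h_v)\in L^1(\Om)$. By a change of variables, $h_v$ is a time-independent solution of \eqref{weakFP} with velocity $v$.

We now compute the linear part of the stress. The bilinear form
\[
(A,A_1)\mapsto A_1:\tau\big(P_s\nabla^*(AR)\big)=\av{P_{s/2}\nabla^*(AR)\;P_{s/2}\nabla^*(A_1R)}
\]
on matrices is invariant under orthogonal conjugation. It vanishes when $A$ is skew-symmetric, because $M$ is radial. Such a form is a combination of $(A+A^T):A_1$ and $\operatorname{tr}A\operatorname{tr}A_1$. Therefore
\[
\tau\big(P_s\nabla^*(AR)\big)=G(s)(A+A^T)\quad\text{if }\operatorname{tr}A=0 .
\]
By the spectral theorem, $G(s)=\int_{[2k,\infty)}e^{-\lambda s}d\mu(\lambda)$ for a nonnegative measure $\mu$. By \eqref{Ps}, $e^{ks/2}G\in L^1(0,\infty)$. Define
\[
\cT_v=\int_0^\infty G(s)\Gamma_s\,ds .
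\]

The part of the integral \eqref{gv} over $(\e,\infty)$ equals $P_\e\Gamma_\e g_v$, which tends to $g_v$ in $L^2(\Om;H^1_M)$. So $\tau$ may be applied under the integral sign. By \eqref{Gamma}, \eqref{Ps} and \eqref{gvest},
\[
\|\tau(g_v)-\cT_v(\nabla_xv+\nabla_x^Tv)\|_{W^{1,p}}\le C\delta^2 .
\]
Take the divergence and use the commutator bound in \eqref{Gamma}. Since $\dv_x(\nabla_xv+\nabla_x^Tv)=\Delta_xv$, we obtain
\begin{equation}\label{Q}
\dv_x\tau(h_v)=\cT_v\Delta_xv+Q(v),\qquad\|Q(v)\|_{L^p}\le C\delta^2 .
\end{equation}

\subsection{End of the proof}

We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}. It states that if $\gamma\in L^1(0,\infty)$ and its Laplace transform omits the value $-1$ on the closed right half-plane, then there is $\gamma_1\in L^1(0,\infty)$ with $\gamma_1+\gamma*\gamma_1=\gamma$.

The Laplace transform $\int(\lambda+\zeta)^{-1}d\mu(\lambda)$ of $G$ has nonnegative real part for $\operatorname{Re}\zeta\ge-k/2$. So the theorem applies to $\gamma=e^{ks/2}G/\nu$. Put $\kappa=e^{-ks/2}\gamma_1/\nu$ and
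\[
\cS_v=\frac1\nu-\int_0^\infty\kappa(s)\Gamma_s\,ds .
\]
Since $\Gamma_s$ is a semigroup satisfying \eqref{Gamma}, $\cS_v$ is the inverse of $\nu+\cT_v$ on $L^p$ and on $W^{1,p}$. Both operators are bounded uniformly in $v$, and
\begin{equation}\label{comm}
\|\nabla_x\cS_v\pi-\cS_v\nabla_x\pi\|_{L^p}\le C\delta^2\quad\text{for }(v,\pi)\in\cK .
\end{equation}

Given $(v,\pi)\in\cK$, let $(\bar v,q)$ solve the Stokes problem
\[
-\Delta_x\bar v+\nabla_xq=\cS_v\big(f-v\cdot\nabla_xv+Q(v)\big)+\nabla_x\cS_v\pi-\cS_v\nabla_x\pi,
\]
with $\bar v-a\in V$ and $\int_\Om q\,dx=0$. Put $\bar\pi=(\nu+\cT_v)q$. The $L^p$ estimate for the Stokes system in a bounded $C^2$ domain \cite[Theorem IV.6.1]{Gal}, together with \eqref{Q} and \eqref{comm}, gives
\[
\|\bar v\|_{W^{2,p}}+\|\bar\pi\|_{W^{1,p}}\le C_*\big(\|a\|_{W^{2,p}}+\|f\|_{L^p}+\delta^2\big)
\]
with some $C_*\ge1$. Choose $\delta=2C_*(\|a\|_{W^{2,p}}+\|f\|_{L^p})$. For small $\delta_0$, the map $(v,\pi)\mapsto(\bar v,\bar\pi)$ sends $\cK$ into itself. The set $\cK$ contains $(a,0)$, and it is convex, compact and metrizable for the weak topology of $W^{2,p}\times W^{1,p}$.

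The map is weakly continuous. Indeed, let $(v_j,\pi_j)$ converge weakly to $(v,\pi)$ in $\cK$. Then $v_j\to v$ in $C^1(\overline\Om)$, and the flows converge locally uniformly in $s$. Hence $\cT_{v_j}$, $\cS_{v_j}$ and their adjoints converge strongly on the Lebesgue spaces involved. The contraction estimate for \eqref{gv} in the supremum norm gives $g_{v_j}\to g_v$ in $C(\overline\Om;L^2_M)$. By \eqref{Ps}, $\tau(g_{v_j})\to\tau(g_v)$ uniformly. With the uniform bounds above, every term in the Stokes problem converges weakly in $L^p$, and $\bar\pi_j$ converges weakly in $W^{1,p}$.

By the Schauder--Tychonoff theorem there is a fixed point $(\tu,\pi)$. There $q=\cS_{\tu}\pi$, so
\[
-\Delta_x\tu+\cS_{\tu}\nabla_x\pi=\cS_{\tu}\big(f-\tu\cdot\nabla_x\tu+Q(\tu)\big).
\]
Apply $\nu+\cT_{\tu}$ and use \eqref{Q}. With $\thh=h_{\tu}$, we get
\[
\tu\cdot\nabla_x\tu-\nu\Delta_x\tu+\nabla_x\pi=\dv_x\tau(\thh)+f .
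\]
Testing with $\tu-a$ and integrating \eqref{Hid} over $\Om$ gives equality in \eqref{free}. Thus $(\tu,\thh)$ is a stationary weak solution, and \eqref{stest} follows from \eqref{gvest} and the choice of $\delta$.

After decreasing $\delta_0$, \eqref{stest} implies \eqref{small}, and Theorem \ref{thm-gs} gives the convergence statement. Any other stationary weak solution with unit polymer density satisfies the strong energy inequality, by invariance under time translations. Its distance $\cE$ from $(\tu,\thh)$ is constant in time, so it vanishes by \eqref{decay}. \qed

\end{document}
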